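\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{Rist}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{Mainthm}{Theorem}
\newtheorem{Maincor}[Mainthm]{Corollary}
\newtheorem*{MainAgain}{Theorem \ref{thm:Main}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[On the conjugacy of neighbourhood stabilisers]{On the conjugacy of neighbourhood stabilisers in groups with micro-supported actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group of homeomorphisms of a first-countable Hausdorff space, acting minimally and with locally minimal rigid stabilisers. Francoeur proved that all neighbourhood stabilisers of points in $G$ are conjugate by homeomorphisms in the Ellis semigroup of $G$. We give a short and self-contained proof of this theorem by a back-and-forth argument, which uses the hypotheses only at the two points being compared.
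\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}

When a group $G$ acts on a space $\X$, an element of $G$ sending a point $x$ to a point $y$ conjugates the stabiliser of $x$ onto that of $y$. If $x$ and $y$ lie in different orbits, one may try to use a limit of elements of $G$ instead. Francoeur \cite{Francoeur20} showed that this succeeds for a large class of actions, provided that one considers only the elements acting trivially near the point. The purpose of this note is to give a simpler proof of his theorem.

We start with the definitions needed to state it. Let $G$ be a group of homeomorphisms of a topological space $\X$. Neighbourhoods are always taken to be open. We write $\St_G(x)$ for the stabiliser of $x\in\X$, and $\St_G^0(x)$ for its \emph{neighbourhood stabiliser}, which consists of the elements of $G$ that restrict to the identity on some neighbourhood of $x$. When these two groups coincide, $x$ is \emph{regular}. The \emph{rigid stabiliser} $\rist_G(U)$ of an open set $U$ is the group of elements of $G$ that restrict to the identity on $\X\setminus U$.

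An action is \emph{minimal} if all its orbits are dense. It is \emph{locally minimal} if every point has a neighbourhood $W$ such that each orbit meeting $W$ meets it in a dense subset of $W$. Lastly, the \emph{Ellis semigroup} of $G$ is the closure of $G$ in $\X^{\X}$ for the topology of pointwise convergence \cite{Ellis60}.

The result that we prove is the main theorem of \cite{Francoeur20}.

\begin{Mainthm}[Francoeur]\label{thm:Main}
Let $G$ be a group of homeomorphisms acting minimally on a first-countable Hausdorff space $\X$, and suppose that $\rist_G(U)$ acts locally minimally on $U$ for every open set $U\subseteq\X$. Given $x,y\in\X$, the Ellis semigroup of $G$ contains a homeomorphism $f$ of $\X$ with $f(x)=y$ and $f\St_G^0(x)f^{-1}=\St_G^0(y)$. In particular, $\St_G^0(x)\cong\St_G^0(y)$.
\end{Mainthm}

At regular points, this is a statement about the full stabilisers.

\begin{Maincor}[Francoeur]\label{cor:Regular}
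Under the hypotheses of Theorem \ref{thm:Main}, the stabilisers of all regular points are isomorphic.
\end{Maincor}

Section \ref{section:Proofs} contains the whole proof, which relies on no outside result. As in \cite{Francoeur20}, we obtain $f$ as the limit of elements $g_i\in G$ that are modified on smaller and smaller neighbourhoods of $x$. This idea, which Francoeur partly traces to the work of Golan and Sapir on Thompson's group $F$ \cite{GolanSapir17}, is not ours, and Lemma \ref{lemma:Limit} below is a condensed form of Lemmas 2.1 and 2.2 of \cite{Francoeur20}. A related construction for Higman--Thompson groups appears in \cite{BelkHydeMatucci21}.

The difficulty is to find the elements $g_i$, and this is where our proof differs. In \cite{Francoeur20}, every step calls on an auxiliary infinite sequence in a rigid stabiliser, along which one point converges to another while the translates of a given neighbourhood keep an open intersection. The existence of such sequences is the main technical lemma of that paper (Lemma 2.3), and it feeds an induction on four sequences subject to six conditions. We need no auxiliary sequences. We maintain a single condition, namely that $g^{-1}(y)$ lies in the closure in $U$ of the $\rist_G(U)$-orbit of $x$. One multiplication by an element of a rigid stabiliser shrinks the neighbourhood of $y$ and yields the same condition with $x$ and $y$ exchanged. A second one shrinks the neighbourhood of $x$ and exchanges them back. Such an alternation is an instance of the classical back-and-forth method, familiar in topology from the study of countable dense homogeneity \cite{Bennett72}.

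In Section \ref{section:Examples}, which is not needed for the proof, we illustrate the argument with two examples. For applications of Theorem \ref{thm:Main} to topological full groups, Thompson groups and groups acting on trees, see Section 3 of \cite{Francoeur20}.

\section{Conjugating neighbourhood stabilisers}\label{section:Proofs}

Throughout this section, $G$ is a group of homeomorphisms of a Hausdorff space $\X$, and $x,y\in\X$ are fixed. Our first lemma describes the kind of sequence that we are looking for.

\begin{lemma}\label{lemma:Limit}
Let $\{U_i\}_{i\in\NN}$ and $\{V_i\}_{i\in\NN}$ be decreasing bases of neighbourhoods of $x$ and $y$. Let $g_i\in G$ be such that $g_i(U_i)=V_i$ and $g_{i+1}=g_i$ outside $U_i$ for all $i$. Then the $g_i$ converge pointwise to a homeomorphism $f$ with $f(x)=y$ and $f\St_G^0(x)f^{-1}=\St_G^0(y)$.
\end{lemma}
\begin{proof}
For $j\geq i$ we have $g_j=g_i$ outside $U_i$, so the homeomorphisms
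\[g_i\colon \X\setminus\overline{U_i}\longrightarrow\X\setminus\overline{V_i}\]
extend one another. Their domains and ranges are open and, $\X$ being Hausdorff, exhaust $\X\setminus\{x\}$ and $\X\setminus\{y\}$. Their union is therefore a homeomorphism between these two open sets. Extend it to a bijection $f$ of $\X$ by $f(x)=y$. As $g_i(x)\in V_i$, the $g_i$ converge to $f$ at $x$ as well as elsewhere. In particular $f=g_i$ outside $U_i$, and taking complements gives $f(U_i)=V_i$. Hence $f$ is also continuous at $x$, and $f^{-1}$ at $y$.

Let $K_i$ and $L_i$ be the pointwise stabilisers in $G$ of $U_i$ and $V_i$. The bijection $g_i^{-1}f$ moves only points of $U_i$, so it commutes with every element of $K_i$. Thus
\[fK_if^{-1}=g_iK_ig_i^{-1}=L_i.\]
We conclude by noting that $\St_G^0(x)=\bigcup_iK_i$ and $\St_G^0(y)=\bigcup_iL_i$.
\end{proof}

It remains to construct such a sequence. For a neighbourhood $U$ of a point $z$, put
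\[D(z,U)=U\cap\overline{\rist_G(U)\cdot z}.\]
Borrowing a term from Rubin's reconstruction theory \cite{Rubin96}, we call the action \emph{locally dense at $z$} if $D(z,U)$ contains a neighbourhood of $z$ for every neighbourhood $U$ of $z$. We call a pair $(g,U)$, where $g\in G$ and $U$ is a neighbourhood of $x$, \emph{admissible} if
\[g^{-1}(y)\in D(x,U).\]
The next lemma is the back-and-forth step.

\begin{lemma}\label{lemma:Step}
Suppose that the action is locally dense at $x$ and at $y$. Let $(g,U)$ be admissible, and let $A$ and $B$ be neighbourhoods of $x$ and $y$, respectively. Then there is an admissible pair $(g',U')$ such that $U'\subseteq U\cap A$, $g'(U')\subseteq B$ and $g'=g$ outside $U$.
\end{lemma}
\begin{proof}
By admissibility, $V=g(U)\cap B$ is a neighbourhood of $y$, and $y$ is in the closure of $g\rist_G(U)\cdot x$. Since $D(y,V)$ contains a neighbourhood of $y$, we can choose
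\[h\in g\rist_G(U)\quad\text{with}\quad h(x)\in D(y,V).\]
Now $U'=h^{-1}(V)\cap A$ is a neighbourhood of $x$, and $x$ is in the closure of $h^{-1}\rist_G(V)\cdot y$. Since $D(x,U')$ contains a neighbourhood of $x$, we can choose
\[k\in h^{-1}\rist_G(V)\quad\text{with}\quad k(y)\in D(x,U').\]
Put $g'=k^{-1}\in\rist_G(V)h$, so that $(g',U')$ is admissible. We have
\[U'\subseteq h^{-1}g(U)=U\qquad\text{and}\qquad g'(U')\subseteq g'h^{-1}(V)=V\subseteq B.\]
Finally, if $z\notin U$, then $h(z)=g(z)\notin V$, and so $g'(z)=h(z)=g(z)$.
\end{proof}

The theorem, recalled here, follows by iterating this step.

\begin{MainAgain}
Let $G$ be a group of homeomorphisms acting minimally on a first-countable Hausdorff space $\X$, and suppose that $\rist_G(U)$ acts locally minimally on $U$ for every open set $U\subseteq\X$. Given $x,y\in\X$, the Ellis semigroup of $G$ contains a homeomorphism $f$ of $\X$ with $f(x)=y$ and $f\St_G^0(x)f^{-1}=\St_G^0(y)$. In particular, $\St_G^0(x)\cong\St_G^0(y)$.
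\end{MainAgain}
\begin{proof}
If $U$ is a neighbourhood of a point $z$, local minimality gives a neighbourhood $W\subseteq U$ of $z$ with $W\subseteq D(z,U)$. The action is thus locally dense at every point. By minimality, the pair $(g_0,U_0)=(1,\X)$ is admissible. Let $\{A_i\}_{i\in\NN}$ and $\{B_i\}_{i\in\NN}$ be bases of neighbourhoods of $x$ and $y$. Repeated use of Lemma \ref{lemma:Step} gives admissible pairs $(g_i,U_i)$ with
\[U_{i+1}\subseteq U_i\cap A_i,\qquad g_{i+1}(U_{i+1})\subseteq B_i,\qquad g_{i+1}=g_i\text{ outside }U_i.\]
The sets $V_i=g_i(U_i)$ contain $y$ by admissibility, and $V_{i+1}\subseteq g_{i+1}(U_i)=V_i$. Hence $\{U_i\}_{i\in\NN}$ and $\{V_i\}_{i\in\NN}$ are decreasing bases of neighbourhoods of $x$ and $y$, and Lemma \ref{lemma:Limit} provides $f$. As a pointwise limit of elements of $G$, it lies in the Ellis semigroup.
\end{proof}

\begin{rem}\label{rem:Pointwise}
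The proof gives the conclusion of Theorem \ref{thm:Main} for two points $x,y$ of any Hausdorff space, as soon as
\begin{enumerate}[label=(\roman*)]
\item $x$ and $y$ have countable bases of neighbourhoods,
\item $y$ is in the closure of the orbit of $x$,
\item the action is locally dense at $x$ and at $y$.
\end{enumerate}
\end{rem}

\section{Examples}\label{section:Examples}

We end with one example concerning Lemma \ref{lemma:Step} and one concerning Remark \ref{rem:Pointwise}.

\subsection{Homeomorphisms of the line}
Lemma \ref{lemma:Step} shrinks both $U$ and $g(U)$. Controlling $U$ alone would not be enough.

\begin{example}
Let $G$ be the group of all homeomorphisms of $\RR$ and let $x=y=0$. Put $U_i=(-2^{-i},2^{-i})$, and define $g_i\in G$ by
\[g_i(t)=\begin{cases}
(1+2^i)t & \text{if } t\in U_i,\\
t+\operatorname{sgn}(t) & \text{otherwise.}
\end{cases}\]
The pairs $(g_i,U_i)$ are admissible, the $U_i$ form a decreasing basis of neighbourhoods of $0$, and $g_{i+1}=g_i$ outside $U_i$. However, every $g_i(U_i)$ contains $[-1,1]$, and the pointwise limit $t\mapsto t+\operatorname{sgn}(t)$ is neither continuous nor surjective.
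\end{example}

\subsection{Thompson's group $F$}
The conditions of Remark \ref{rem:Pointwise} can hold for actions that are not minimal. Consider $F$ as the group of homeomorphisms of $C=\{0,1\}^{\NN}$ given by order-preserving bijections between the leaves of two finite binary trees, acting by prefix replacement (see \cite{CannonFloydParry96}). This action fixes the two constant sequences.

\begin{example}
Suppose that the finite words $u$ and $v$ each contain both letters. Each is then a leaf of a finite binary tree, and is neither its first nor its last leaf. By subdividing other leaves, we can arrange that $u$ and $v$ have equally many leaves to their left, and equally many to their right. Some element of $F$ therefore sends $u\xi$ to $v\xi$ for all $\xi\in C$.

Let $z\in C$ be a sequence that is not eventually constant, and let $w$ be a prefix of $z$. We can write $z=wu\xi$, where $u$ contains both letters. The group $\rist_F(wC)$ contains a copy of $F$ acting on the letters after $w$, so it can send $z$ to $wv\xi$ for any $v$ containing both letters. It follows that $D(z,wC)=wC$. Thus the action is locally dense at $z$ and, taking $w$ empty, the orbit of $z$ is dense. By Remark \ref{rem:Pointwise}, if neither $x$ nor $y$ is eventually constant, then $\St_F^0(x)$ and $\St_F^0(y)$ are conjugate by a homeomorphism of $C$. This is a Cantor space version of results of \cite{GolanSapir17} and \cite{Francoeur20} for the action of $F$ on the interval.
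\end{example}

\end{document}
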